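\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tg}{\tilde{\mathfrak{g}}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\la}{\lambda}
\newcommand{\ula}{{\underline{\lambda}}}
\newcommand{\umu}{{\underline{\mu}}}
\newcommand{\up}{{\underline{p}}}
\newcommand{\uq}{{\underline{q}}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\Lo}{\otimes^{L}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
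\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title{Coloured link homology for simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the link splitting spectral sequence of Batson-Seed and Cautis-Kamnitzer to all irreducible representations of all simple Lie algebras, using Webster's link homology. The ground field is arbitrary in types $A,D,E$, and has characteristic $2$ in types $B,C,F$ and characteristic $3$ in type $G$. The same deformation bounds splitting numbers, and it gives a spectral sequence from the homology with labels $\la+\mu$ to the tensor product of the homologies with labels $\la$ and $\mu$. In the remaining characteristics the limit involves a simply-laced Lie algebra, and we prove that the underlying categories have no splitting deformation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

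\subsection{Link splitting in type $A$}

Let $K$ be a link with components $K_1,\dots,K_r$. Batson-Seed \cite{BS} found a spectral sequence from the Khovanov homology of $K$ to the tensor product of the Khovanov homologies of the $K_j$. They showed that its length is a lower bound for the splitting number of $K$. Cautis-Kamnitzer \cite{CK} constructed such a spectral sequence for links labeled by fundamental representations of $\fsl_m$, working over $\mathbb C$. They give each component a colour, which is a point of the affine line, and use the Beilinson-Drinfeld Grassmannian to build a family of link homologies over the space of colours.

Cautis-Lauda-Sussan \cite{CLS} then treated arbitrary representations of $\fsl_m$ by means of curved Rickard complexes. There are parallel results for triply graded homology, due to Gorsky-Hogancamp \cite{GH} and, with several parameters for each component, to Hogancamp-Rose-Wedrich \cite{HRW}. See also \cite{BGHW,Co} for deformations involving categorified projectors and \cite{Sa} for Khovanov homology. All of this work concerns type $A$.

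\subsection{Webster's link homology}

Webster \cite{We1} defined a bigraded homology $H_\g(K;\ula)$ for every simple Lie algebra $\g$ and every labeling $\ula=(\la_1,\dots,\la_r)$ of the components by dominant weights. It is defined over any field $\kk$ and categorifies the Reshetikhin-Turaev invariant. For fundamental representations of $\fsl_m$ it agrees, after regrading, with the homology deformed in \cite{CK} (see \cite{MW}). So it is natural to ask whether the theorem of \cite{CK} holds for $H_\g$.

Let $d\in\{1,2,3\}$ be the lacing number of $\g$. We call $(\g,\kk)$ \emph{untwisted} if $d=1$ or $\operatorname{char}\kk=d$, and \emph{twisted} otherwise. Every $\g$ is untwisted over a suitable field.

\subsection{Coloured link homology in all types}

We colour a component labeled $\la$ by a tuple of monic polynomials whose degrees are the coordinates of $\la$. Our results are the following.
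\begin{enumerate}
\item For all $\g$ and $\kk$ we define a kernel-valued invariant of coloured tangles. It factors as a tensor product of Webster's invariants, indexed by points of the line (Theorem \ref{thm:main1}). For a link, these invariants are the fibres of a graded complex over the space of all colourings, which is itself a link invariant (Proposition \ref{prop:homology}).
\item In the untwisted case we obtain, for arbitrary labels, spectral sequences
\begin{align*}
H_\g(K;\ula)&\Longrightarrow H_\g(K_1;\la_1)\otimes\dots\otimes H_\g(K_r;\la_r),\\
H_\g(K;\ula+\umu)&\Longrightarrow H_\g(K;\ula)\otimes H_\g(K;\umu)
\end{align*}
(Theorem \ref{thm:main2}). The second of these has content even for knots.
\item A crossing change between distinct components labeled $\la$ and $\mu$ alters the length of the first spectral sequence by at most $\langle\la-w_0\la,\mu\rangle$ (Theorem \ref{thm:main3}). This extends the splitting number bound of \cite{BS} to all types and labels.
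\item In the twisted case we still get spectral sequences, but all factors of the limit except one are homologies for a simply-laced Lie algebra $\tg\supset\g$. We show that Webster's categories admit splitting deformations, compatible with the categorical action of $\g$, if and only if $(\g,\kk)$ is untwisted (Theorem \ref{thm:obstruction}).
\end{enumerate}

Thus the hypothesis in (2) is sharp at the level of categories. We do not decide whether the resulting inequalities between dimensions of link homologies can fail in the twisted case. Nor do we compare our differentials in type $A$ with those of \cite{BS,CK,CLS}.

\subsection{Deformation of algebras and deformation of kernels}

The role of the Beilinson-Drinfeld family is played by a deformation of Webster's tensor product algebras. Deformations of this kind appear in \cite{MW,KLSY,We2}. We analyse the fibres by separating the eigenvalues of the dots. This technique goes back to Brundan-Kleshchev \cite{BK} and Rouquier \cite{R}. Its application to deformed KLR algebras, the appearance of $\tg$, and the idea of proving flatness by counting dimensions in the fibres are due to Webster \cite{We2}, who assumes that the characteristic is prime to $d$.

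Three further observations lead to a link homology. First, in characteristic $d$ the polynomial $u^d-v$ is additive, so no unfolding takes place. Second, a cup at the far left of a diagram is just inflation along a quotient map of algebras, and in this form it deforms for any label. Third, the objects assigned to trivial tangles are rigid. This lets us deduce invariance in families from Birman's theorem on plats, without checking any Reidemeister move in families.

\section{Algebraic background}

\subsection{Notation}

Webster's homology commutes with extension of scalars, so we assume that $\kk$ is algebraically closed. Lie algebras and their representations $V_\la$ are over $\mathbb C$. Modules are right modules. We write $D^+(T)$ for the bounded below derived category of $T$-modules with finitely generated cohomology.

Let $I$ be the Dynkin diagram of $\g$. Normalize the invariant form so that short roots have square length $2$, and put
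$$d_i=\langle\alpha_i,\alpha_i\rangle/2\in\{1,d\},\quad c_{ij}=\alpha_i^\vee(\alpha_j),\quad \la^i=\alpha_i^\vee(\la),\quad \la^*=-w_0\la,\quad \alpha_{i^*}=\alpha_i^*.$$
Orient the edges of $I$. For $i\ne j$ let $P_{ij}(u,v)=u^{-c_{ij}}-v^{-c_{ji}}$ if $i\to j$, and $P_{ij}=1$ otherwise. Let $Q_{ij}(u,v)=P_{ij}(u,v)P_{ji}(v,u)$.

\subsection{The colours}\label{sec:colours}

For $z\in\kk$ let
$$I_z=\{(i,a)\in I\times\kk: a^{d/d_i}=z\}.$$
If $(\g,\kk)$ is untwisted, or if $z=0$, then $I_z\to I$ is a bijection and we put $\g_z=\g$. Otherwise each short vertex has $d$ preimages. In this case we draw a simple edge $(i,a)\to(j,b)$ whenever $i\to j$ and $P_{ij}(a,b)=0$. This makes $I_z$ the diagram of a simply-laced Lie algebra $\g_z\cong\tg$. For $\g$ of type $B_n,C_n,F_4,G_2$, the type of $\tg$ is $D_{n+1},A_{2n-1},E_6,D_4$ respectively.

Let $R$ be $\kk$ or a polynomial ring over $\kk$. A \emph{colouring} of a dominant weight $\la$ over $R$ is a tuple $p=(p_i)_{i\in I}$ of monic polynomials in $R[u]$ with $\deg p_i=\la^i$. The \emph{trivial} colouring is $p_i=u^{\la^i}$.

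When $R=\kk$, let $\la(z)$ be the dominant weight of $\g_z$ whose coordinate at $(i,a)$ is the multiplicity of $a$ as a root of $p_i$. The \emph{support} of $p$ is the set of $z$ with $\la(z)\neq0$. In the untwisted case a colouring is just a decomposition $\la=\sum_z\la(z)$, and the colours of \cite{BS,CK} correspond to colourings supported at one point.

Put $\epsilon_i=-1$ if $(\g,\kk)$ is twisted, $\alpha_i$ is short, and $-w_0$ acts non-trivially on the diagram of $\tg$. (It then exchanges the two copies of each short vertex.) Otherwise put $\epsilon_i=1$. The \emph{dual} of $p$ is the colouring $p^*$ of $\la^*$ for which $p_i^*(u)$ is the monic multiple of $p_{i^*}(\epsilon_iu)$. The signs are chosen so that, over $\kk$,
\begin{equation}\label{eq:dual}
\la^*(z)=\la(z)^*\quad\text{for all }z.
\end{equation}

For a non-empty finite set $Z\subset\kk$ let $\g_Z=\bigoplus_{z\in Z}\g_z$, with diagram $I_Z=\bigsqcup_{z\in Z} I_z$. There is an embedding
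\begin{equation}\label{eq:embed}
\g\to\g_Z,\qquad E_i\mapsto\sum_aE_{(i,a)},\quad F_i\mapsto\sum_aF_{(i,a)},
\end{equation}
each component of which is the identity or the usual folding embedding $\g\subset\tg$. The root $\alpha_{(i,a)}$ restricts to $\alpha_i$. If $Z$ contains the support of $p$, the weight $(\la(z))_z$ restricts to $\la$. Together with (\ref{eq:dual}) this gives
\begin{equation}\label{eq:height}
\hgt(\la+\la^*)=\sum_z\hgt\bigl(\la(z)+\la(z)^*\bigr).
\end{equation}

\subsection{The algebras}\label{sec:algebras}

Let $\up=(p^1,\dots,p^\ell)$ be colourings of $\ula=(\la_1,\dots,\la_\ell)$ over $R$. A \emph{word} is a finite sequence of black letters $i\in I$ and red letters $p^1,\dots,p^\ell$, in which each red letter occurs once. Its weight is $\sum\la_k$ minus the sum of the simple roots indexed by its black letters. It is \emph{violating} if it begins with a black letter. To a word $e$ with $n$ black letters we attach $\Pol_e=R[y_1,\dots,y_n]$, with one variable for each black letter.

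We consider strand diagrams between words, built from crossings and from dots on black strands. A diagram with bottom $f$ and top $e$ acts as an operator $\Pol_f\to\Pol_e$ by the following rules, where $s$ exchanges $y_m$ and $y_{m+1}$.
\begin{itemize}
\item A dot on the $m$th black strand acts by $y_m$.
\item A crossing of the black strands $m,m+1$, labeled $i,j$ at the bottom, acts by $h\mapsto (h-sh)/(y_m-y_{m+1})$ if $i=j$ and by $h\mapsto s(P_{ij}(y_m,y_{m+1})h)$ if $i\ne j$.
\item A crossing of the $m$th black strand, labeled $i$, with a red strand $p$ acts by $p_i(y_m)$ if the black strand moves left and by $1$ if it moves right.
\item A crossing of two red strands acts by $1$.
\end{itemize}
Let $\tilde T^\up$ be the $R$-algebra spanned by the operators of diagrams without red crossings, the red letters being in the order $\up$. We identify a word with its idempotent. Let $\tilde\sB_k$ be the $(\tilde T^\up,\tilde T^{s_k\up})$-bimodule spanned by the operators of diagrams whose only red crossing is between the red strands $k$ and $k+1$.

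These operators satisfy the local relations of \cite{KL,R,We1}, with $u^{\la^i}$ replaced by $p_i(u)$. A dot slides through a crossing, up to an identity term when both strands are black with the same label. A bigon equals $0$, $Q_{ij}$, $p_i(y)$ or $1$, according to its type. A strand slides past a crossing, up to a divided difference of $Q_{ij}$ or $p_i$ when the outer strands are both labeled $i$ and the middle one is $j\neq i$ or $p$.

For each matching $\sigma$ of the letters of $f$ with the same letters of $e$, choose any dotless diagram $\psi_\sigma$ in which no two strands cross twice. Then the products of the $\psi_\sigma$ with monomials in the dots form an $R$-basis, by the usual argument. They span by the local relations and induction on the number of crossings. They are independent because $\psi_\sigma$ is a non-zero rational function times the corresponding permutation of the variables, plus terms involving shorter permutations. Hence $\tilde T^\up$ and $\tilde\sB_k$ are presented by the local relations and commute with base change.

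Let $J$ be the ideal generated by the violating words. If the top or bottom of $\psi_\sigma$ is violating, we can choose $\psi_\sigma$ so that this black strand is still at the far left when the red strands cross. So $J\tilde\sB_k=\tilde\sB_kJ$. We define
$$T^\up=\tilde T^\up/J,\qquad \sB_k=\tilde\sB_k/J\tilde\sB_k .$$
For the empty sequence $T^\emptyset=R$. For trivial colourings over $\kk$ these are Webster's algebra $T^\ula$ and his braiding bimodule \cite[\S\S4,6]{We1}. By the basis just described, composition of operators gives a bimodule map
\begin{equation}\label{eq:mult}
\sB_k\Lo\sB_k\to\sB_k\otimes_{T^{s_k\up}}\sB_k\to T^\up .
\end{equation}

\begin{Remark}\label{rem:zero}
All crossings with a red strand of weight $0$ act by $1$. So erasing such a strand is a Morita equivalence. If $\sB_k$ involves this strand, then it becomes the identity bimodule and (\ref{eq:mult}) becomes the identity map.
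\end{Remark}

\subsection{The grading}\label{sec:grading}

A \emph{graded base} is a polynomial ring $R$ on finitely many generators of positive degree, together with colourings such that each $p_i$ is homogeneous when $\deg u=2d_i$. The universal example is the ring generated by the coefficients of the $p_i$. We write $X_x=X\Lo_R\kk_x$ for the fibre at a closed point $x\in\Spec R$. In the \emph{central fibre} $X_0$ all colourings are trivial.

Over a graded base $T^\up$ and $\sB_k$ are graded. A dot has degree $2d_i$, and the three kinds of crossing have degrees $-\langle\alpha_i,\alpha_j\rangle$, $\langle\alpha_i,\la\rangle$ and $-\langle\la_k,\la_{k+1}\rangle$. Thus (\ref{eq:mult}) raises degree by $2\langle\la_k,\la_{k+1}\rangle$.

\subsection{The central fibre}\label{sec:webster}

To a word $e$ we attach a vector $v_e\in V_{\la_1}\otimes\dots\otimes V_{\la_\ell}$ by reading from left to right. We start with $1\in\mathbb C$, tensor with a highest weight vector at each red letter, and apply $F_i$ at each black letter $i$. Let $(\,,)$ be the product of the Shapovalov forms. We use the following results of Webster \cite[\S\S4--8]{We1}. The dimension formulas are his categorification theorems at $q=1$.

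\begin{enumerate}
\item[(W1)] $T^\ula$ is finite-dimensional and $\dim eT^\ula f=(v_e,v_f)$.
\item[(W2)] $\sB_k$ is finite-dimensional and perfect on each side, and $-\Lo\sB_k$ is an equivalence which categorifies the braiding. In particular $\dim e\sB_kf=(s_kv_e,v_f)$, where $s_k$ flips two tensor factors.
\item[(W3)] The summand of $T^{(\la)}$ of weight $w_0\la$ is a matrix algebra. The algebra $T^{(\la,\la^*)}$ has a simple module $L_\la$ of weight $0$ which is killed by all words ending in a black letter. Its class is an invariant vector $c_\la\in V_\la\otimes V_{\la^*}$.
\item[(W4)] Assign to the two crossings $-\Lo\sB_k$ and its inverse, to a cup the derived tensor product with the coevaluation bimodule $\mathfrak K$, and to a cap the right adjoint of the cup \cite[Def. 7.18]{We1}. Cups and caps are normalized by shifts whose homological parts are fixed multiples of $2\rho^\vee(\la)=\hgt(\la+\la^*)$. Up to isomorphism, the resulting functor is an invariant of framed, oriented, labeled tangles. A change of framing acts by a shift.
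\item[(W5)] For a cup at the far left, $e\mathfrak K$ is the module induced from $L_\la$ by appending the word $e$, and its class is $c_\la\otimes v_e$.
\end{enumerate}
The homology $H_\g(K;\ula)$ is the cohomology of the value of the functor of $K$ on $\kk$. (Using left adjoints for the caps would give the dual of the homology of the mirror image, up to shift. Our results apply to that convention by duality.)

By (W1), (W2) and the graded Nakayama lemma, $T^\up$ and $\sB_k$ are finitely generated over the universal graded base, and hence over any $R$.

\section{Kernels from tangles}\label{sec:kernels}

A \emph{coloured tangle} is a framed, oriented tangle with a dominant weight and a colouring $p$ on each component. Each endpoint is marked by $p$ or $p^*$, according to the orientation. Cups and caps can be dragged sideways, so every tangle has a blackboard framed diagram made of crossings and of cups and caps on the two leftmost strands. We only use diagrams of this form.

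\subsection{Caps and cups}

Let $T^+=T^{(p,p^*,\uq)}$. Call a word of $T^+$ \emph{admissible} if its second red letter is not directly followed by a black letter, and the initial segment ending with that red letter has weight $0$. Let $A^p$ be the quotient of $T^{(p,p^*)}$ by the ideal generated by the non-admissible words.

\begin{Lemma}\label{lem:quotient}
Placing diagrams side by side identifies $A^p\otimes_RT^\uq$ with the quotient of $T^+$ by the ideal generated by the non-admissible words.
\end{Lemma}
\begin{proof}
Concatenation is well defined, since a non-admissible word on the left or a violating word on the right produces a non-admissible word. For the inverse, suppose that all horizontal slices of a diagram are admissible. Then no black strand enters the region just right of the second red strand, and we cut the diagram in two there. All other diagrams are sent to $0$. Each local relation involves at most one red strand, so it is sent to $0=0$ or to a relation holding in $A^p$ or $T^\uq$.
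\end{proof}

Adding a red strand on the right gives a map $T^{(p)}_{w_0\la}\to A^p$, where the subscript denotes the summand of that weight. It is surjective, because any diagram in which a black strand crosses the second red strand vanishes in $A^p$. The next lemma is proved in section \ref{sec:proofcups}.

\begin{Lemma}\label{lem:matrix}
If $R=\kk$ then $T^{(p)}_{w_0\la}\to A^p$ is an isomorphism of matrix algebras.
\end{Lemma}

For the rest of this section let $R=\kk$. Let $L_p$ be the simple $A^p$-module. By Lemma \ref{lem:quotient} we have a $(T^\uq,T^+)$-bimodule
$$\sC_p=L_p\otimes T^\uq,$$
which is free as a left module.

\begin{Lemma}
For trivial colourings, $\sC_p\cong\mathfrak K$.
\end{Lemma}
\begin{proof}
By (W3) we have $L_p=L_\la$, and (W5) gives a surjection of bimodules $\mathfrak K\to\sC_p$. Write a word of $T^+$ as $fe'$, where $e'$ begins with the third red letter (or is empty if there is none). Contraction with $c_\la$ is a map of $\g$-modules, so it sends $v_{fe'}$ to $(c_\la,v_f)v_{e'}$. Hence
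$$\dim e\mathfrak K(fe')=(c_\la\otimes v_e,v_{fe'})=(c_\la,v_f)(v_e,v_{e'})=\dim L_\la f\cdot\dim eT^\uq e',$$
which is $\dim e\sC_p(fe')$.
\end{proof}

\subsection{From tangles to kernels}

To the two crossings, the cup and the cap we assign the functors
\begin{equation}\label{eq:functors}
-\Lo\sB_k,\qquad\RHom(\sB_k,-),\qquad-\otimes\sC_p,\qquad\RHom(\sC_p,-),
\end{equation}
with the shifts of (W4). We shall see that $\sB_k$ is perfect on each side. So each of these functors has the form $\RHom(\sP,-)$, where $\sP$ is $\sB_k$, $\sC_p$, or the derived dual of one of them as a left module. Composing, a diagram $D$ from $\up$ to $\uq$ gives a functor
$$\Psi(D)=\RHom(\sP(D),-):D^+(T^\up)\to D^+(T^\uq).$$
The \emph{kernel} $\sP(D)$ is the derived tensor product of the kernels of the generators.

Let $D(z)$ be the same diagram, with each label $\la$ replaced by the trivially coloured weight $\la(z)$ of $\g_z$. Then $\Psi(D(z))$ is Webster's functor for $\g_z$.

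\begin{Theorem}\label{thm:main1}
There are Morita equivalences between $T^\up$ and $\bigotimes_zT^{\ula(z)}$ under which
$$\sP(D)\cong\bigotimes_z\sP(D(z))$$
for every coloured diagram $D$. Up to isomorphism, $\sP(D)$ depends only on the coloured tangle, and it does not change when two strands with disjoint supports pass through each other.
\end{Theorem}

These tensor products are over $\kk$, and almost all of their factors are equal to $\kk$.

\section{Proof of Theorem \ref{thm:main1}}

In this section $R=\kk$. A diagram involves finitely many algebras $T^\up$, all finite-dimensional. Choose a finite set $Z$ containing all the supports, such that $(i,a)\in I_Z$ whenever $a$ is an eigenvalue of a dot on a strand labeled $i$ in one of these algebras.

\subsection{Algebras and crossings}

A \emph{lift} $\hat e$ of a word $e$ is obtained by replacing each black letter $i$ by some $(i,a)\in I_Z$. Deleting the black letters outside $I_z$ gives a word $\hat e_z$ for $\g_z$.

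\begin{Proposition}\label{prop:factor}
In $T^\up$ each word $e$ is a sum of orthogonal idempotents indexed by its lifts, and there are isomorphisms
$$\hat eT^\up\hat f\cong\bigotimes_z\hat e_zT^{\ula(z)}\hat f_z,\qquad \hat e\sB_k\hat f\cong\bigotimes_z\hat e_z\sB_k(z)\hat f_z,$$
where $\sB_k(z)$ is Webster's bimodule for $\g_z$. They are compatible with composition of diagrams, including (\ref{eq:mult}), and with concatenation.
\end{Proposition}

\begin{proof}
The definitions of section \ref{sec:algebras} make sense for $\g_Z$ and the trivially coloured weights $(\la_k(z))_z$. Call the resulting algebra and bimodule $T'$ and $\sB'_k$, and write $\eta_m$ for their dots.

\emph{Step 1. The statement holds for $T'$ and $\sB'_k$.} We have $\Pol_{\hat e}=\bigotimes_z\Pol_{\hat e_z}$. A crossing of black strands from different $I_z$ acts as the identity of this tensor product. A red crossing acts as the tensor product of red crossings. Every other generator acts as a generator on one factor. Two lifts with the same $(\hat e_z)_z$ differ by crossings of the first kind, and any generator of one factor can be realized on a suitable lift. So the two sides agree, as spaces of operators, before dividing by violating words. Finally, a lift is isomorphic to a violating one if some $\hat e_z$ is violating, and a violating lift has a violating $\hat e_z$. So the quotients agree. In particular $T'$ and $\sB'_k$ are finite-dimensional, with nilpotent dots.

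\emph{Step 2. Completion.} Fix the multiset of black letters. Let $S$ be the ring of polynomials which are symmetric in the variables of each label $i$. It commutes with all the operators, and each $\Pol_e$ is finite over it. Let $\hat S$ be its completion at the finitely many points given by multisets in $I_Z$. Then
$$\Pol_e\otimes_S\hat S=\bigoplus_{\hat e}\kk[[y_1-a_1,\dots,y_n-a_n]],$$
where $(i_m,a_m)$ are the black letters of $\hat e$. Since $\hat S$ is flat over $S$, the algebra $\tilde T^\up\otimes_S\hat S$ acts faithfully on the sum of these rings. It is generated by the crossings and the multiplication operators, which include the projections $\hat e$. Likewise $\tilde\sB_k\otimes_S\hat S$ is the bimodule of operators generated by the red crossings. By the choice of $Z$, completion does not change the quotients $T^\up$ and $\sB_k$. The same remarks apply to $T'$ and $\sB'_k$, completed at $\eta=0$.

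\emph{Step 3. Comparison.} On a strand labeled $(i,a)\in I_z$ use the local coordinate
$$\eta=\begin{cases}y-a&\text{if $(\g,\kk)$ is untwisted or $z=0$,}\\ y^{d/d_i}-z&\text{otherwise.}\end{cases}$$
In the second case $a\neq0$ and $d$ is invertible, so this is indeed a coordinate at $a$. Both completed algebras now act on the same space. We compare their generators on one summand.
\begin{itemize}
\item Red crossings act by $1$ in both.
\item On a strand $(i,a)$, the function $p_i(y)$ is a unit times $\eta^t$, where $t$ is the coordinate of $\la(z)$ at $(i,a)$. So red-black crossings agree up to units.
\item For two strands labeled $(i,a)$, the two divided difference operators differ by the unit $(\eta_m-\eta_{m+1})/(y_m-y_{m+1})$.
\item For strands $(i,a),(i,b)$ with $a\ne b$, the function $y_m-y_{m+1}$ is a unit. So the operators $(y_m-y_{m+1})^{-1}(1-s)$ and $s$ can each be written in terms of the other.
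\item For strands $(i,a),(j,b)$ with $i\ne j$, we claim that $P_{ij}(y,y')$ is a unit times $P_{(i,a),(j,b)}(\eta,\eta')$. If $P_{ij}(a,b)\neq0$ then both are units. Otherwise $(i,a)\to(j,b)$ is an edge of some $I_z$. If $z=0$ there is nothing to prove. In the untwisted case $P_{ij}$ is additive, so $P_{ij}(y,y')=P_{ij}(y-a,y'-b)$. In the remaining case $P_{ij}(y,y')=\eta-\eta'$, unless $i$ and $j$ are both short. Then $a=b\ne0$, and $y-y'$ is a unit times $y^d-y'^d=\eta-\eta'$.
\end{itemize}
So the completed algebras and bimodules coincide as spaces of operators. A word is violating exactly when its lifts are, so $T^\up\cong T'$ and $\sB_k\cong\sB'_k$. The compatibilities hold because composition and concatenation of diagrams are composition and tensor product of operators.
\end{proof}

Every tuple of words $(e_z)_z$ comes from a lift. So Proposition \ref{prop:factor} gives the Morita equivalence of Theorem \ref{thm:main1}, and it sends $\sB_k$ to $\bigotimes_z\sB_k(z)$. By (W2), $\sB_k$ is perfect on each side and invertible.

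\subsection{Caps and cups}\label{sec:proofcups}

We prove Lemma \ref{lem:matrix}. By (\ref{eq:dual}), the lowest weight of the $\g_Z$-module $\bigotimes_zV_{\la(z)}$ restricts to $w_0\la$. No other weight does, since simple roots restrict to simple roots. So $T^{(p)}_{w_0\la}$ is Morita equivalent to $\bigotimes_zT^{(\la(z))}_{w_0\la(z)}$, and it is a matrix algebra by (W3).

By (\ref{eq:dual}) again, $\bigotimes_zL_{\la(z)}$ corresponds to a simple $T^{(p,p^*)}$-module. This module has weight $0$ and is killed by the words ending in a black letter. Hence $A^p\ne0$, and the surjection $T^{(p)}_{w_0\la}\to A^p$ is an isomorphism.

We have also shown that $L_p$ corresponds to $\bigotimes_zL_{\la(z)}$. The isomorphism of Lemma \ref{lem:quotient} is given by concatenation, so $\sC_p$ corresponds to the tensor product of the cup bimodules for the $\g_z$.

\subsection{Invariance}

Duals and derived compositions commute with Morita equivalences and with tensor products over $\kk$. The homological shifts match by (\ref{eq:height}). Therefore $\sP(D)\cong\bigotimes_z\sP(D(z))$.

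If two strands have disjoint supports, then for each $z$ one of them has label $0$ in $D(z)$. By Remark \ref{rem:zero} it can be erased. So a crossing change between them does not affect $\sP(D)$.

It remains to check that the isomorphisms of functors in (W4) give isomorphisms of kernels. Each generating relation among framed tangle diagrams equates two diagrams of a tangle which, after composing with braids on both sides, is a sequence of leftmost caps followed by leftmost cups. The kernel of such a sequence lies in a single homological degree, because the $\sC_p$ are free as left modules. Such a kernel is determined by its functor. Indeed, the value of $\RHom(\sP,-)$ on the linear dual of the algebra is the linear dual of $\sP$, and naturality recovers the bimodule structure on its cohomology. Since braid kernels are invertible, the two diagrams have isomorphic kernels. This proves Theorem \ref{thm:main1}.

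\section{Link homology theory}

\subsection{Family of homology theories}

Let $K$ be a framed, oriented link with components $K_1,\dots,K_r$ labeled by $\ula=(\la_1,\dots,\la_r)$. Bidegrees are written as (homological, internal).

\begin{Theorem}\label{thm:main2}
For every colouring of $K$ over $\kk$ there is a spectral sequence
$$E_1=H_\g(K;\ula)\Longrightarrow\bigotimes_zH_{\g_z}(K;\ula(z)),$$
where the limit carries only its homological grading. The differential $\delta_j$ on $E_j$ has bidegree $(1,-2j)$, and each page is an invariant of the coloured link. In particular:
\begin{enumerate}
\item If $(\g,\kk)$ is untwisted, there are spectral sequences
$$H_\g(K;\ula)\Longrightarrow\bigotimes_{j=1}^rH_\g(K_j;\la_j),\qquad H_\g(K;\ula+\umu)\Longrightarrow H_\g(K;\ula)\otimes H_\g(K;\umu)$$
for all labelings $\ula,\umu$.
\item If $(\g,\kk)$ is twisted and $\tilde\la_j$ are dominant weights of $\tg$ restricting to $\la_j$, there is a spectral sequence
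$$H_\g(K;\ula)\Longrightarrow H_\g(K_1;\la_1)\otimes\bigotimes_{j=2}^rH_{\tg}(K_j;\tilde\la_j).$$
\end{enumerate}
\end{Theorem}

Let $b(K)$ be the supremum of the $j$ with $\delta_j\ne0$, or $0$ if there are none. Put
$$N(\la,\mu)=\langle\la+\la^*,\mu\rangle\in\mathbb Z_{\ge0}.$$
This number is symmetric in $\la,\mu$ and is unchanged by dualizing either weight.

\begin{Theorem}\label{thm:main3}
Let $K'$ be obtained from $K$ by changing a crossing between two components with labels $\la,\mu$ and disjoint supports. Then $b(K)\le b(K')+N(\la,\mu)$.

In particular, let $(\g,\kk)$ be untwisted and let the colourings of $K_1,\dots,K_r$ be supported at distinct points $z_1,\dots,z_r$. If $K$ can be completely split using $n_{st}$ crossing changes between $K_s$ and $K_t$ for each $s<t$, then
$$b(K)\le\sum_{s<t}n_{st}N(\la_s,\la_t).$$
\end{Theorem}

For the standard representation of $\fsl_2$ we have $N=1$, which gives a bound of the form found in \cite{BS}. For fundamental representations of $\fsl_m$ we have $N(\omega_k,\omega_l)=\min(k,l,m-k,m-l)$.

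\subsection{Kernels in families}

From now on $R$ is a graded base and modules are graded.

\begin{Lemma}\label{lem:flat}
\begin{enumerate}
\item $T^\up$ and $\sB_k$ are free over $R$.
\item $\sB_k$ is perfect on each side and $-\Lo\sB_k$ is an equivalence.
\item There is a graded $A^p$-module $L_p$, free over $R$, whose fibre at each closed point $x$ is the simple module of $A^{p_x}$ and whose central fibre is $L_\la$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Fix a closed point $x$ and apply Proposition \ref{prop:factor} to the colourings at $x$. Let $\hat V_k=\bigotimes_zV_{\la_k(z)}$. Under (\ref{eq:embed}), the highest weight vector of $\hat V_k$ generates a copy of $V_{\la_k}$. The inclusion respects Shapovalov forms, since these are characterized by contravariance. We get an isometric embedding of $\g$-modules $\iota:\bigotimes_kV_{\la_k}\to\bigotimes_k\hat V_k$ which commutes with flips. The recursive definition of $v_e$ shows that $\iota(v_e)=\sum_{\hat e}v_{\hat e}$. By (W1) for each $\g_z$,
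$$\dim eT^{\up_x}f=\sum_{\hat e,\hat f}(v_{\hat e},v_{\hat f})=(\iota v_e,\iota v_f)=(v_e,v_f).$$
In the same way (W2) shows that $e\sB_kf\otimes_R\kk_x$ has dimension $(s_kv_e,v_f)$. These numbers do not depend on $x$. A finitely generated graded $R$-module with constant fibre dimension is free.

(2) By (1), a minimal graded projective resolution of $\sB_k$ specializes to a minimal resolution of its central fibre, so it is finite. The unit and counit of the adjunction between $-\Lo\sB_k$ and $\RHom(\sB_k,-)$ are isomorphisms on the central fibre. By Nakayama's lemma they are isomorphisms.

(3) The surjection $T^{(p)}_{w_0\la}\to A^p$ has free source and is an isomorphism at every closed point, by Lemma \ref{lem:matrix}. So it is an isomorphism, and $A^p$ is free over $R$. The degree zero part of $A^p$ is finite-dimensional. Hence a homogeneous primitive idempotent of the central fibre lifts to a homogeneous idempotent $\varepsilon\in A^p$. Let $L_p$ be the appropriate shift of $\varepsilon A^p$. It is free of some rank $t$, and $A^p$ has rank $t^2$. Every fibre of $A^p$ is a matrix algebra, so every fibre of $L_p$ is simple.
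\end{proof}

Put $\sC_p=L_p\otimes_RT^\uq$. The formulas (\ref{eq:functors}) now define a functor $\Psi(D)_R$ for each diagram $D$. All our algebras and bimodules are free over $R$, and $\kk_x$ is a perfect $R$-module. So tensor products and $\RHom$ commute with taking fibres, and
\begin{equation}\label{eq:basechange}
\bigl(\Psi(D)_R\,X\bigr)_x\cong\Psi(D)_x\,X_x,
\end{equation}
where $\Psi(D)_x$ is the functor of section \ref{sec:kernels} for the colourings at $x$.

\subsection{The definition of the coloured link homology}

A \emph{bridge diagram} of $K$ is a diagram $D$ in which all cups precede all caps. Choose one and define
$$\Psi(K)_R=\Psi(D)_R(R)\in D^+(R).$$

\begin{Proposition}\label{prop:homology}
Up to graded isomorphism, $\Psi(K)_R$ is an invariant of the coloured link. The cohomology of its central fibre is $H_\g(K;\ula)$. The cohomology of its fibre at a closed point $x$ is $\bigotimes_zH_{\g_z}(K;\ula(z))$, formed using the colourings at $x$.
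\end{Proposition}

Call an object $X_0$ of the central fibre \emph{rigid} if $\Ext^{\pm1}(X_0,X_0)=0$ and $\Ext^0(X_0,X_0)=\kk$. Here and below, $\Ext$ includes all internal degrees. The next lemma plays the role of the lemma on families used in \cite[\S5]{CK}.

\begin{Lemma}\label{lem:rigid}
Let $X,Y\in D^+(T^\up)$, with $X$ bounded. If $X_0$ is rigid and $X_0\cong Y_0$, then $X\cong Y$ and $\Ext^0(X,X)=R\cdot\mathrm{id}$.
\end{Lemma}
\begin{proof}
Let $t_1,\dots,t_n$ be the generators of $R$ and put $M_s=\RHom(X,Y)\Lo_RR/(t_1,\dots,t_s)$. These complexes have finitely generated cohomology, and $M_n=\RHom(X_0,Y_0)$. Consider the exact sequences
$$H^{j}(M_{s-1})\xrightarrow{t_s}H^j(M_{s-1})\to H^j(M_s)\to H^{j+1}(M_{s-1}).$$
By Nakayama's lemma and descending induction, $H^{\pm1}(M_s)=0$ for all $s$. It follows that $t_1,\dots,t_n$ is a regular sequence on $H^0(M_0)$, with quotient $H^0(M_n)=\kk$. So $\Ext^0(X,Y)$ is free on one generator, which lifts the given isomorphism. The cone of this generator has zero central fibre, so it vanishes by the same induction. Taking $Y=X$ gives the last claim.
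\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:homology}]
The fibres are given by (\ref{eq:basechange}) and Theorem \ref{thm:main1}. We prove invariance.

Call a tangle with empty source \emph{trivial} if it has a diagram $\tau$ made of cups and crossings. Such a diagram gives a bounded complex $X_\tau=\Psi(\tau)_R(R)$. We claim that $(X_\tau)_0$ is rigid. Up to framing, $\tau$ is isotopic to a row of cups followed by a braid. So $(X_\tau)_0$ is the image, under an equivalence, of a module $L_{\mu_1}\otimes\dots\otimes L_{\mu_n}$. By Lemmas \ref{lem:quotient} and \ref{lem:matrix}, this is the simple module of a quotient which is a matrix algebra and whose kernel is generated by idempotents. These idempotents kill any self-extension, which therefore splits. The claim follows.

By Lemma \ref{lem:rigid} and (W4) we conclude:
\begin{itemize}
\item[$(*)$] If $D'$ is any diagram, possibly containing caps, of the same framed tangle as $\tau$, then $\Psi(D')_R(R)\cong X_\tau$. If the framings differ, this holds up to shift.
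\end{itemize}

Now cut $D$ at a level between the cups and the caps. One part is a diagram $\tau$ as above, and the other is the reflection of such a diagram $\tau'$. By adjunction, $\Psi(K)_R\cong\RHom(X_{\tau'},X_\tau)$ up to shift. Birman's theorem \cite{Bi} says that any two such presentations $(\tau,\tau')$ of $K$ are related by the following moves and their inverses:
\begin{enumerate}
\item an isotopy of $\tau$ or $\tau'$ fixing the endpoints;
\item composing both $\tau$ and $\tau'$ with the same braid;
\item stabilization, which inserts a zigzag in the leftmost strand.
\end{enumerate}
The moves can be taken to respect colours and orientations. Indeed, follow a generic isotopy of $K$, keeping each minimum pulled down and each maximum pulled up along a monotone arc. A change of these arcs gives moves (1) and (2), and the birth or death of a pair of critical points gives (3).

Move (1) preserves $\RHom(X_{\tau'},X_\tau)$ up to shift by $(*)$, and move (2) does so by Lemma \ref{lem:flat}(2). Move (3) composes $\tau'$ with a leftmost cup and replaces $\tau$ by a trivial tangle $\tau^+$ whose composite with a leftmost cap is isotopic to $\tau$. By adjunction and $(*)$ we have, up to shift,
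$$\RHom(X_{\tau'}\otimes\sC_p,X_{\tau^+})\cong\RHom\bigl(X_{\tau'},\RHom(\sC_p,X_{\tau^+})\bigr)\cong\RHom(X_{\tau'},X_\tau).$$

So two bridge diagrams of $K$ give complexes which agree up to shift. Both central fibres have cohomology $H_\g(K;\ula)$, which is bounded below and finite-dimensional in each homological degree. If it is non-zero, this forces the shift to be trivial. If it is zero, both complexes vanish.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main2}}\label{sec:ss}

Let $R=\kk[w]$ with $\deg w=2$, and replace each polynomial $p_i(u)$ by $w^{d_i\la^i}p_i(u/w^{d_i})$. This is a graded base, and its fibre at $w=1$ is the given colouring.

Since $\kk[w]$ is a graded principal ideal domain, $\Psi(K)_{\kk[w]}$ is isomorphic to a direct sum $M$ of shifts of the complexes $\kk[w]$ and $\kk[w]\xrightarrow{w^j}\kk[w]$ with $j\geq1$. There are finitely many summands in each homological degree. By Proposition \ref{prop:homology} their multiplicities are link invariants.

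The internal grading of $M$ induces a filtration on $M/(w-1)M$ which is finite in each homological degree, with associated graded $M/wM$. Proposition \ref{prop:homology} identifies the first page and the limit of the resulting spectral sequence. The differential $\delta_j$ cancels exactly the pairs of generators of the summands with map $w^j$. This proves the general statement.

For the first sequence in (1), support the colouring of $K_j$ at a point $z_j$, with the $z_j$ distinct, and erase the components labeled $0$ using Remark \ref{rem:zero}. For the second, colour $\ula+\umu$ by placing $\ula$ at $z=0$ and $\umu$ at $z=1$. For (2), colour $K_1$ trivially and place the $\tilde\la_j$ at distinct non-zero points. \qed

\subsection{Proof of Theorem \ref{thm:main3}}

We work over $\kk[w]$ as in section \ref{sec:ss}. Then $b(K)$ is the least $b$ such that $w^b$ kills the torsion in the cohomology of $\Psi(K)_{\kk[w]}$, or $\infty$ if there is none.

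Let $X$ be the object assigned to two adjacent cups with endpoints $(p,p^*,q,q^*)$, where $p$ and $q$ are the colourings of the two components. Let $Y=X\Lo\sB_2\Lo\sB_2$ be the object assigned to two clasped cups. A crossing change replaces one of these tangles by the other inside a ball, possibly after dualizing $p$ or $q$. Drag this ball to the bottom of the diagram. We obtain bridge diagrams for which the complexes of $K$ and $K'$ are $G(X)$ and $G(Y)$, in some order, for a single $\kk[w]$-linear functor $G$.

The braid $\sigma_2\sigma_1^2\sigma_2$ carries the third strand around both ends of the first cup, and this loop slides off the cup. So $(*)$ and two applications of (\ref{eq:mult}) give maps
$$X\cong X\Lo\sB_2\Lo\sB_1\Lo\sB_1\Lo\sB_2\xrightarrow{\ \phi\ }Y\xrightarrow{\ \psi\ }X$$
of internal degrees $2\langle\la,\mu\rangle$ and $2\langle\la^*,\mu\rangle$. The supports of $p$ and $q$ are disjoint. By Proposition \ref{prop:factor} and Remark \ref{rem:zero}, both maps are therefore isomorphisms at $w=1$. By Lemma \ref{lem:rigid}, both $X$ and $Y$ have endomorphism ring $\kk[w]$. Hence $\psi\phi$ and $\phi\psi$ are non-zero scalar multiples of $w^N$, where $N=N(\la,\mu)$.

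Applying $G$, we see that multiplication by $w^N$ on the cohomology of $\Psi(K)_{\kk[w]}$ factors through the cohomology of $\Psi(K')_{\kk[w]}$. Torsion classes map to torsion classes, so $w^{N+b(K')}$ kills the torsion for $K$. This is the first claim.

For the second claim it remains to see that $b=0$ when $K$ is completely split. Stacking the diagrams of the components shows that $H_\g(K;\ula)\cong\bigotimes_jH_\g(K_j;\la_j)$. So $E_1$ and $E_\infty$ have the same finite dimension in each homological degree, and all differentials vanish. \qed

\appendix

\section{The obstruction in the twisted case}

In the twisted case our family has fibres involving $\tg$. We now show that no other choice of deformation gives the untwisted answer.

Appending the black letter $i$ to words defines a functor $\sF_i$ on projective modules. This is the action of $F_i$ in Webster's categorification. Let $\mathcal O\supset\kk$ be a discrete valuation ring with residue field $\kk$, and let $\mathbb F$ be an algebraic closure of its fraction field. A \emph{splitting deformation} for $(\la,\mu)$ is an $\mathcal O$-linear category $\mathcal D$ with free morphism modules of finite rank, together with an object $P$, $\mathcal O$-linear endofunctors $\sF_i$, and fully faithful linear functors
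$$\mathcal D\otimes_{\mathcal O}\kk\to\operatorname{proj}T^{(\la,\mu)},\qquad\mathcal D\otimes_{\mathcal O}\mathbb F\to\operatorname{proj}\bigl(T^{(\la)}\otimes T^{(\mu)}\otimes\mathbb F\bigr).$$
Both functors must send $P$ to the one-dimensional module of highest weight. The first must intertwine $\sF_i$ with $\sF_i$, and the second must intertwine $\sF_i$ with $(\sF_i\otimes1)\oplus(1\otimes\sF_i)$.

\begin{Theorem}\label{thm:obstruction}
Splitting deformations exist for all $(\la,\mu)$ if and only if $(\g,\kk)$ is untwisted.
\end{Theorem}
\begin{proof}
In the untwisted case take the colourings $u^{\la^i}$ and $(u-w^{d_i})^{\mu^i}$ over $\kk[w]$, and localize at $w=0$. The category of words is then a splitting deformation, by Lemma \ref{lem:flat} and by Proposition \ref{prop:factor} over $\mathbb F$.

In the twisted case choose adjacent vertices $i$ and $j$, with $i$ short and $j$ long, so that $c_{ij}=-d$. Suppose that $(\omega_j,\omega_j)$ has a splitting deformation. The functor $\sF_i$ gives a homomorphism
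$$U=\End(\sF_jP)\longrightarrow U'=\End(\sF_i\sF_jP).$$

To compute its fibres, consider the word with $n$ trivially coloured red letters $\omega_j$ followed by the black letters $j,i$. Its endomorphisms are generated by the dots $v$ and $u$ on the strands $j$ and $i$. Pulling these strands to the far left gives $v^n=0$ and $u^d=v$. By (W1) the dimension is $nd$, so there are no further relations. Without the last letter we get $\kk[v]/(v^n)$ in the same way.

Taking $n=2$, the special fibre of $U\to U'$ is
$$\kk[v]/(v^2)\to\kk[u]/(u^{2d}),\qquad v\mapsto u^d.$$
Now take $n=1$ and note that $\sF_i$ kills the highest weight object of $T^{(\omega_j)}$. We find that the fibre over $\mathbb F$ is the product of two copies of $\mathbb F\to\mathbb F[u]/(u^d)$. In particular $U$ and $U'$ are commutative.

The module of K\"ahler differentials $\Omega_{U'/U}$ is finitely generated over $\mathcal O$ and commutes with base change. Since $d$ is invertible in $\kk$, its special fibre is $\kk[u]/(u^{d-1})$, of dimension $d-1$. Its fibre over $\mathbb F$ has dimension $2(d-1)$. But the rank of a finitely generated $\mathcal O$-module is at most the dimension of its special fibre. As $d>1$, this is a contradiction.
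\end{proof}

\end{document}
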